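\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools,dsfont,geometry,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Stereological inference for Laguerre tessellations\\ with interacting generators}
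\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we ask what a single section reveals about a random Laguerre tessellation whose generators interact. For locally stable Gibbs generators with pair interactions of finite range, we prove that the cells of one planar section determine both the weight distribution and the pair potential. More generally, a $k$-dimensional section determines all interactions among at most $k$ generators. We construct explicit nonparametric estimators which are strongly consistent for every Gibbs state, without assuming stationarity, mixing or uniqueness. They rest on a matrix version of Abel's equation, which also yields unbiased estimators of the pair and triplet correlations of an arbitrary isotropic sphere packing. Finally, we show that some model is indispensable: any two compactly supported cell volume distributions with the same first three moments per unit volume are, up to an arbitrarily small error, those of mixing isotropic Laguerre tessellations whose planar sections have exactly the same law.
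\end{abstract}

\section{Introduction}
Laguerre tessellations are standard models for the grains of a polycrystal and the cells of a foam \cite{Lautensack2008b}, \cite{Seitl2021}. Each cell grows from a generator, which is a point of $\RR^d$ carrying a weight. A microscope usually shows only a planar section of the material. The central stereological problem for these models is therefore to recover the mechanism which produced the spatial tessellation from one such section.

For Poisson generators this problem has a solution. A section of a Poisson-Laguerre tessellation is again of Poisson-Laguerre type \cite{Gusakova2024}. Van der Jagt, Jongbloed and Vittorietti \cite{vdJagt2025} used this to estimate the spatial weight distribution consistently, by inverting an Abel equation, and in \cite{vdJagt2026} they studied how to retrieve the generators from the cells. The generators of real materials, however, are rarely independent. Practitioners use sphere packings \cite{Lautensack2008b} or Gibbs processes \cite{Dereudre2011}, \cite{Seitl2021}, \cite{Seitl2022}, and fit them to data of full dimension. Mixing properties of non-Poisson Laguerre tessellations are studied in \cite{Pawlas2026}, and computational calibration to sections is surveyed in \cite{Alpers2025}. To our knowledge, it has not been shown that a section identifies a nonparametric model with interaction.

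There are two obstacles. First, a visible generator does not reveal its weight and its distance to the section separately, so the distance between two visible generators is unknown. Second, visible generators interact with invisible ones, whose cells are empty or miss the section. Observing a large empty region does not remove this difficulty, since every visible generator casts a shadow in which others can hide. Neither the invisible neighbours nor the mutual distances matter in the Poisson model, but both enter the conditional intensity of a Gibbs process.

Our main results, Theorems \ref{thm_consistency} and \ref{thm_identifiable}, overcome both obstacles. They show that a planar section determines a pair interaction model, and that a $k$-dimensional section determines the interactions of order at most $k$, whatever the interactions of higher order are. To deal with the first obstacle we encode $m$ generators in a symmetric $m\times m$ matrix, on which sectioning acts by adding a positive semidefinite matrix. The resulting equation is inverted with the fractional integrals of G{\aa}rding \cite{Garding1947}, \cite{Faraut1994}. For $m=1$ it is the equation of \cite{vdJagt2025} and of Wicksell \cite{Wicksell1925}. To deal with the second obstacle we look at places where two large, nearly tangent balls are free of generators. This event can be seen in the section, and it confines all nearby generators, hidden or not, to a thin slab. In the slab the process is a dilute gas, whose correlations are its Boltzmann factors. The use of empty regions to isolate parameters of a fully observed Gibbs process appears in \cite{Coeurjolly2013}, and conditional centring as a substitute for mixing appears in \cite{Jensen1994}.

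Two further results complete the picture. For sphere packings no Gibbs assumption is needed, and planar sections determine the marked correlation functions up to order three (Corollary \ref{cor_packing}). For pairs of centres this question goes back to Hanisch and Stoyan \cite{Hanisch1981}. For general Laguerre tessellations, on the other hand, sections can be arbitrarily misleading about the cell volumes (Theorem \ref{thm_ambiguity}). Non-uniqueness was known for systems of ellipsoids \cite{CruzOrive1976} and for polytopes \cite{Thom2025}. In our examples the cells fill space and even the projected generators have the same law.

The remainder of the paper runs as follows. Section \ref{sec_prelim} fixes notation and section \ref{sec_gibbs} introduces the Gibbs models. The matrix Abel equation is solved in section \ref{sec_abel}. In section \ref{sec_estimator} we define the estimators and prove the main results. Section \ref{sec_nomodel} treats stereology without a model. Two auxiliary proofs are given in Appendix \ref{appendix}.

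\section{Preliminaries}\label{sec_prelim}
We write $\nu_d$ for Lebesgue measure, $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, and $\kappa_d=\nu_d(B(0,1))$. The norm of a signed measure is its total variation norm. A generator is a point $a=(x,h)$ of $\XX=\RR^d\times[0,\infty)$, with location $x$ and weight $h$. Its power function is $p_a(y)=\Vert y-x\Vert^2+h$. For a configuration $\xi$ of generators, the cell of $a\in\xi$ is
\[C(a,\xi)=\{y\in\RR^d: p_a(y)\le p_{a'}(y)\text{ for all }a'\in\xi\}.\]
The non-empty cells form the Laguerre diagram $L(\xi)$, and their generators are called extreme. We call $\xi$ regular if its locations have convex hull $\RR^d$ and only finitely many power functions are at most $t$ at $y$, for all $y$ and $t$. It is in general position if any $d+1$ locations are affinely independent and no $d+2$ power functions agree at a point. A regular configuration generates a tessellation into bounded polytopes, and this tessellation is normal if $\xi$ is in general position \cite{Lautensack2008}.

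Let $k\le d$ and $q=d-k$. We identify $E=\RR^k\times\{0\}$ with $\RR^k$ and write $x=(x',z)\in\RR^k\times\RR^q$. Put
\[\tau(x,h)=(x',h+\Vert z\Vert^2).\]
On $E$ we have $p_a=p_{\tau a}$, so the section of $L(\xi)$ by $E$ is $L(\tau\xi)$, as in \cite{Gusakova2024}, \cite{vdJagt2025}. The case $k=d$ corresponds to direct observation. For a point process $\Psi$ on $\XX$ we write $\eta=\tau\Psi$ and
\[\phi(y)=\min_{a\in\Psi}p_a(y),\qquad y\in E.\]
As in \cite{vdJagt2025}, the data consist of cells of $L(\eta)$ together with their extreme generators. They determine $\phi$ on the observed cells. Stationarity, isotropy and mixing refer to translations and rotations of the locations. The symbol $\sum^{\neq}$ denotes a sum over tuples of distinct points.

\section{Gibbs-Laguerre tessellations}\label{sec_gibbs}
Let $\HH$ be a non-zero finite measure on $[0,\infty)$ and set $\mu=\nu_d\times\HH$. Let $\lambda(a,\xi)\ge0$ be a measurable function of a generator and a configuration. For $\ba=(a_1,\dots,a_m)$ define
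\[\lambda(\ba,\xi)=\prod_{j=1}^m\lambda(a_j,\xi\cup\{a_1,\dots,a_{j-1}\}),\qquad B_m(\ba)=\lambda(\ba,\emptyset).\]
The function $B_m$ is the Boltzmann factor of $m$ isolated generators. A simple point process $\Psi$, with finitely many locations in each bounded set, is a Gibbs process for $(\HH,\lambda)$ if it satisfies the Georgii--Nguyen--Zessin equation \cite{Nguyen1979}:
\begin{equation}
\EE\sideset{}{^{\neq}}\sum_{\ba\in\Psi^m}F(\ba,\Psi\setminus\ba)=\int\EE\big(\lambda(\ba,\Psi)F(\ba,\Psi)\big)\,\mu^m(\dd\ba)\label{gnz}
\end{equation}
for all measurable $F\ge0$. The equation for $m=1$ implies it for all $m$.

\begin{definition}
The model $(\HH,\lambda)$ is admissible if the following conditions hold.
\begin{enumerate}
\item[(A1)] There is a constant $\lambda_0$ with $\lambda(a,\xi)\le\lambda_0$ for all $a$ and $\xi$.
\item[(A2)] $\lambda$ is invariant under translations and rotations, and $\lambda(a,\emptyset)=1$.
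\item[(A3)] For all $m$ and $R$ we have $\sup|\lambda(\ba,\xi)-B_m(\ba)|\to0$ as $r\to\infty$. The supremum is over all $\ba$ located in $B(0,R)$ and all $\xi$ without a location in $B(0,r)$.
\end{enumerate}
\end{definition}

Condition (A1) is local stability. The normalization in (A2) means that the activity is absorbed into $\HH$. Condition (A3) holds whenever the interaction has finite range. The main example is a pair interaction model,
\begin{equation}
\lambda(a,\xi)=\prod_{\tilde a\in\xi}w(\Vert x-\tilde x\Vert,h,\tilde h),\label{pair_model}
\end{equation}
for which $B_2=w$ and $-\log w$ is the pair potential. Every symmetric measurable $w$ with values in $[0,1]$ which equals $1$ at large distances is admissible. This includes Strauss and multiscale processes, and hard spheres with bounded random radii. Bounded attraction of finite range may be added if there is a hard core. The choice $w=1$ gives the Poisson model. An admissible model may have several Gibbs processes, which need not be stationary or isotropic, and our results apply to all of them.

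For a bounded Borel set $D\subset\RR^d$, let $\cF_D$ be the $\sigma$-algebra generated by the points of $\Psi$ located \emph{outside} $D$.

\begin{lemma}\label{lem_basic}
Let $\Psi$ be a Gibbs process for an admissible model.
\begin{enumerate}
\item[(i)] The $j$-th factorial moment measure of $\Psi$ is at most $\lambda_0^j\mu^j$. For Borel sets $S\subset D\times[0,\infty)$ we have $\PP(\Psi(S)=0\mid\cF_D)\ge\exp(-\lambda_0\mu(S))$.
\item[(ii)] Let $\delta>0$, $\HH([0,t])>0$ and $\Vert u\Vert=1$. Almost surely, infinitely many of the balls $B(ju,\delta)$, $j\in\NN$, contain the location of a generator of weight at most $t$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{appendix}. By (ii), applied to the coordinate directions and their opposites, $\Psi$ and $\eta$ are almost surely regular. By (i) they are in general position, because for fixed weights and fixed $z$-coordinates a degeneracy confines the remaining coordinates to a Lebesgue null set. Hence $L(\Psi)$ and $L(\eta)$ are normal tessellations.

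\section{Inference via a matrix Abel equation}\label{sec_abel}
To $m$ generators $a_j=(x_j,h_j)$, in any dimension, we assign the symmetric matrix $A(\ba)$ with entries
\[A(\ba)_{ij}=\tfrac12\left(h_i+h_j+\Vert x_i-x_j\Vert^2\right).\]
Its diagonal is $h=(h_1,\dots,h_m)$. Let $T$ be the $(m-1)\times m$ matrix with rows $e_j-e_1$, $j\geq 2$, and put $\Gamma(A)=-TAT^\top$. Then $\Gamma(\ba):=\Gamma(A(\ba))$ is the Gram matrix of the vectors $x_j-x_1$. The map sending $A$ to $\Gamma(A)$ and the diagonal of $A$ is a linear bijection, whose inverse we denote by $A(\Gamma,h)$. Let $Z$ be the $m\times q$ matrix with rows $z_1,\dots,z_m$. Since $\Vert z_i\Vert^2+\Vert z_j\Vert^2-\Vert z_i-z_j\Vert^2=2\langle z_i,z_j\rangle$, we find
\begin{equation}
A(\tau\ba)=A(\ba)+ZZ^\top.\label{matrix_shift}
\end{equation}
So sectioning acts on $m$ generators in the same way as it acts on a single weight.

If $m\le d$, a function of $m$ generators which is invariant under translations and rotations has the form $\beta(\Gamma(\ba),h)$. A \emph{test function} is a smooth function $\psi$ on the symmetric $m\times m$ matrices, with compact support in $\{A:\Gamma(A)\text{ is positive definite}\}$. We wish to estimate
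\begin{equation}
M_\beta(\psi)=\int\!\!\int\psi(A(\Gamma,h))\,\beta(\Gamma,h)\,\dd\Gamma\,\HH^m(\dd h).\label{target}
\end{equation}
For $m=1$ there is no $\Gamma$, and $\beta=1$ gives $\int\psi\,\dd\HH$. Once $\HH$ is known, the numbers $M_\beta(\psi)$ determine $\beta(\Gamma(\ba),h)$ for $\mu^m$-almost all $\ba$.

Let $\partial$ be the matrix of the operators $\frac12(1+\delta_{ij})\partial/\partial A_{ij}$, so that $\det(\partial)e^{\tr(\Theta A)}=\det(\Theta)e^{\tr(\Theta A)}$ for symmetric $\Theta$. Define
\begin{equation}
J_q\psi(A)=\int_{\RR^{m\times q}}\psi(A+ZZ^\top)\,\dd Z,\qquad \psi^\sharp=(-\pi)^{-mq}J_q\det(\partial)^q\psi,\label{sharp}
\end{equation}
where $J_0$ is the identity. For $l\ge m-1$, let $\omega_l$ be the density of the image of Lebesgue measure on $(\RR^l)^{m-1}$ under the Gram map. As for the Wishart distribution, $\omega_l(\Gamma)$ is a constant multiple of $\det(\Gamma)^{(l-m)/2}$ on the positive definite matrices. For $m=1$ we set $\omega_l=1$. For an $m$-tuple $\bal$ of generators let
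\[g_l(\bal)=\psi^\sharp(A(\bal))/\omega_l(\Gamma(\bal)),\]
with $g_l=0$ wherever the numerator vanishes.

\begin{lemma}\label{lem_abel}
Let $\psi$ be a test function and $l\ge m-1$.
\begin{enumerate}
\item[(i)] The function $g_l$ is bounded and continuous. Where $g_l\neq 0$, the weights and the mutual distances are bounded, and $\Gamma(\bal)\ge cI$ for a constant $c>0$. Moreover, each weight is at most the maximum of the corresponding diagonal entry over $\supp\psi$.
\item[(ii)] Let $\chi$ be a bounded function on $\RR^l$ with compact support and integral one. Write $x_j=(s_j,z_j)\in\RR^l\times\RR^q$, and let $\tau$ be the section map onto $\RR^l$. If $\beta$ is locally integrable on $\{\Gamma\text{ positive definite}\}$, then
\[\int\chi(s_1)\,g_l(\tau\ba)\,\beta(\Gamma(\ba),h)\,(\nu_{l+q}\times\HH)^m(\dd\ba)=M_\beta(\psi).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi^\sharp$ is smooth. If $\psi^\sharp(A)\ne0$, then $A=A_0-P$ with $A_0\in\supp\psi$ and $P$ positive semidefinite. Hence $\Gamma(A)=\Gamma(A_0)+TPT^\top\ge cI$, and the diagonal of $A$ is at most that of $A_0$. If the diagonal of $A$ is non-negative, then the diagonal of $P$ is bounded, and so is $P$. This proves (i).

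We next show that $J_q\psi^\sharp=\psi$. Fourier inversion of $e^{\tr A}\psi(A)$ gives
\[\psi(A)=\int\tilde\psi(\Xi)\,e^{-\tr((I+i\Xi)A)}\,\dd\Xi,\]
with $\tilde\psi$ a Schwartz function of the symmetric matrix $\Xi$. The operator $\det(\partial)^q$ multiplies the integrand by $(-1)^{mq}\det(I+i\Xi)^q$. The operator $J_qJ_q=J_{2q}$ multiplies it by the Gaussian integral $\pi^{mq}\det(I+i\Xi)^{-q}$. The claim follows.

For (ii), fix $Z$ and $h$. Integrate over $s_1$ with the differences $s_j-s_1$ held fixed, and then pass to their Gram matrix $\Gamma'$. This removes $\chi$ and $\omega_l$. Substitute $\Gamma=\Gamma'+TZZ^\top T^\top$. By (\ref{matrix_shift}) the integral becomes
\[\int\!\!\int\!\!\int\psi^\sharp\big(A(\Gamma,h)+ZZ^\top\big)\,\beta(\Gamma,h)\,\dd Z\,\dd\Gamma\,\HH^m(\dd h).\]
Here we dropped the constraint that $\Gamma'$ is positive definite, since $\psi^\sharp$ vanishes where it fails. By (i), Fubini's theorem applies. The integral over $Z$ equals $\psi(A(\Gamma,h))$.
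\end{proof}

\begin{example}
Let $q=1$. For $m=1$ we get $\psi^\sharp(t)=-\pi^{-1}\int_\RR\psi'(t+z^2)\,\dd z$, which is the Abel inversion of \cite{vdJagt2025}. For $m=2$, $\Gamma$ is the squared distance, $\omega_1(\Gamma)=\Gamma^{-1/2}$, and
\[\psi^\sharp(A)=\frac1{\pi^2}\int_{\RR^2}\left(\frac{\partial^2\psi}{\partial A_{11}\partial A_{22}}-\frac14\frac{\partial^2\psi}{\partial A_{12}^2}\right)(A+zz^\top)\,\dd z.\]
\end{example}

If the relevant generators can never be hidden, Lemma \ref{lem_abel} already solves the stereological problem. We call $\Psi$ a sphere packing if, for a known constant $b$, all weights are less than $b$ and the balls $B(x,\sqrt{b-h})$ are disjoint. Let $W_n=[-n,n]^k$.

\begin{corollary}\label{cor_packing}
Let $1\le k<d$ and $m\le k+1$. Let $\Psi$ be a stationary, isotropic and mixing sphere packing with intensity measure $\mu=\nu_d\times\HH$. Suppose that its $m$-th factorial moment measure has a locally integrable density $\beta$ with respect to $\mu^m$. If the diagonal entries are less than $b$ on the support of the test function $\psi$, then
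\[\frac1{\nu_k(W_n)}\sideset{}{^{\neq}}\sum_{\bal}\one_{W_n}(x_1')\,g_k(\bal),\]
summed over the extreme points of $\eta$, is an unbiased and strongly consistent estimator of $M_\beta(\psi)$. In particular, planar sections determine $\HH$ and the marked pair and triplet correlation functions.
\end{corollary}

\begin{proof}
If $\tau a=(x',t)$ with $t<b$, then $x'$ lies in the ball of $a$ and in no other ball. Thus $p_a(x')<b\le p_{\tilde a}(x')$ for all other generators $\tilde a$, and $\tau a$ is extreme. By Lemma \ref{lem_abel}(i) we may therefore sum over all of $\eta$. Part (ii) with $l=k$ gives the mean. The process $\eta$ is mixing, so the spatial ergodic theorem \cite{Daley2008} gives consistency.
\end{proof}

\section{Inference via nearly tangent empty balls}\label{sec_estimator}
\subsection{Definition of an estimator}
In this section $2\le k\le d$ and $1\le m\le k$, and $\Psi$ is a Gibbs process for an admissible model. We write $B_m(\ba)=\beta(\Gamma(\ba),h)$ and $M_m=M_\beta$. Let $e$ be the first coordinate vector. For $y\in E$ and $\rho>1$ consider the observable event
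\[V_\rho(y)=\{\phi(y+\rho e)\ge\rho^2-1\ \text{ and }\ \phi(y-\rho e)\ge\rho^2-1\}.\]
Expanding the power functions shows that $V_\rho(0)=\{\Psi\subset S_\rho\}$, where
\[S_\rho=\{(x,h)\in\XX:\ 2\rho|\langle x,e\rangle|\le1+\Vert x\Vert^2+h\}.\]
Near the origin, $S_\rho$ is a slab of width of order $1/\rho$. Its complement is located in $B(0,2\rho)$.

Fix a test function $\psi$, and a continuous function $\chi$ on $\RR^k$ with compact support and $\int_{\RR^{k-1}}\chi(0,s)\,\dd s=1$. For generators $\alpha_j=(x_j',t_j)$ in $\RR^k\times[0,\infty)$ put
\[f(\bal)=\frac{\chi(x_1')\,g_{k-1}(\bal)}{\prod_{j=1}^m(1+\Vert x_j'\Vert^2+t_j)}.\]
By Lemma \ref{lem_abel}(i), $f$ is continuous with compact support. Let $X_\rho(y)=\sum^{\neq}f(\bal-y)$. The sum is over the $m$-tuples of points of $\eta$ whose cells meet $\bar B(y,\rho)$, and $\bal-y$ denotes the tuple with all locations translated by $-y$.

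\begin{definition}
Choose $\rho_n\to\infty$ with $\rho_n^d=o(\log n)$. Let $Y_n$ be the set of all $y\in6\rho_n\mathbb{Z}^k$ with $\bar B(y,\rho_n)\cap E\subset W_n$. With the convention $0/0=0$, define
\[\hat M_{m,n}(\psi)=\rho_n^m\,\frac{\sum_{y\in Y_n}X_{\rho_n}(y)\one_{V_{\rho_n}(y)}}{\sum_{y\in Y_n}\one_{V_{\rho_n}(y)}}.\]
\end{definition}

The estimator uses only the cells which meet $W_n$ and their generators. It requires no knowledge of $\lambda_0$ or of the range of the interaction.

\subsection{Consistency}
The following lemma says that the slab is dilute, uniformly over all boundary conditions.

\begin{lemma}\label{lem_slab}
For large $\rho$, the variable $X_\rho(y)$ and the event $V_\rho(y)$ depend only on the generators located in $D=B(y,3\rho)\subset\RR^d$. There are constants $\varepsilon(\rho)\to0$, not depending on $y$, such that almost surely
\[\left|\EE\big((\rho^mX_\rho(y)-M_m(\psi))\one_{V_\rho(y)}\mid\cF_D\big)\right|\le\varepsilon(\rho)\,\PP(V_\rho(y)\mid\cF_D).\]
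\end{lemma}

\begin{proof}
Translates of $\Psi$ are Gibbs processes for the same model, and our bounds will depend only on the model and on $f$. So we take $y=0$ and write $V=V_\rho(0)$. There is an $R$ such that $f(\tau\ba)\neq0$ implies $\Vert x_j\Vert\le R$ and $h_j\le R$ for all $j$. On $\bar B(0,\rho)$ such generators have power at most $(\rho+R)^2+R$, whereas generators located outside $D$ have power at least $4\rho^2$. This proves the first assertion.

\emph{Visibility.} Suppose that $f(\tau\ba)\ne0$. As $\Gamma(\tau\ba)\ge cI$, the linear equations $p_{a_1}(u)=\dots=p_{a_m}(u)$ have a solution $u\in E$ for which $\Vert u\Vert$ and the common power are at most a constant $R'$. Let $r\ge R'+\sqrt{R'}$, $\rho\ge r$ and $K_r=B(0,r)\times[0,\infty)$. If $\xi$ has no point in $K_r$, then all points of $\xi$ have power at least $R'$ at $u$. In the configuration $\xi\cup\ba$, the sectional cells of $a_1,\dots,a_m$ then all contain $u$. Let $I(\ba,\xi)$ indicate that all $m$ sectional cells meet $\bar B(0,\rho)$. By (A1) and (A3), there are $\varepsilon_r\to0$ with
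\begin{equation}
|\lambda(\ba,\xi)I(\ba,\xi)-B_m(\ba)|\le\varepsilon_r+\lambda_0^m\,\xi(K_r).\label{visibility}
\end{equation}

\emph{Removing the other generators.} Let $G\in\cF_D$. Equation (\ref{gnz}) gives
\[\EE\big(X_\rho(0)\one_{G\cap V}\big)=\int_{S_\rho^m}f(\tau\ba)\,\EE\big(\one_{G\cap V}\,\lambda(\ba,\Psi)I(\ba,\Psi)\big)\,\mu^m(\dd\ba).\]
For $m=1$, the same equation yields $\EE(\one_{G\cap V}\Psi(K_r))\le\lambda_0\mu(K_r\cap S_\rho)\PP(G\cap V)$. This bounds the number of all other nearby generators, including the hidden ones. In the integral above we have $|\langle x_j,e\rangle|\le(1+R^2+R)/(2\rho)$, so $\rho^m\int_{S_\rho^m}|f\circ\tau|\,\dd\mu^m$ is bounded in $\rho$. Put
\[c_\rho=\rho^m\int_{S_\rho^m}f(\tau\ba)B_m(\ba)\,\mu^m(\dd\ba).\]
With (\ref{visibility}) we obtain, for a constant $C$,
\[\left|\rho^m\EE\big(X_\rho(0)\one_{G\cap V}\big)-c_\rho\PP(G\cap V)\right|\le C\big(\varepsilon_r+\mu(K_r\cap S_\rho)\big)\PP(G\cap V).\]
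Since $\HH$ is finite, $\mu(K_r\cap S_\rho)\to0$ as $\rho\to\infty$ for each fixed $r$. Letting $r\to\infty$ slowly with $\rho$, we see that it remains to prove $c_\rho\to M_m(\psi)$.

\emph{Flattening the slab.} Substitute $x_j=(u_j/\rho,\bar x_j)$ with $\bar x_j\in\RR^{d-1}$, which cancels the factor $\rho^m$. The new variables range over a bounded set. Let $\bar\ba$ be the tuple with locations $(0,\bar x_j)$ and weights $h_j$. Then $f(\tau\ba)\to f(\tau\bar\ba)$, and the indicator of $S_\rho^m$ converges almost everywhere to that of
\[\{|u_j|\le\tfrac12(1+\Vert\bar x_j\Vert^2+h_j)\text{ for all }j\}.\]
The function $B_m$ need not be continuous, but it converges in $L^1$. Indeed, $\Gamma(\ba)=\Gamma(\bar\ba)+\rho^{-2}Tuu^\top T^\top$. Because $m-1\le d-1$, the Gram map sends Lebesgue measure in $\bar x$ to an absolutely continuous measure. Since $\beta$ is bounded, continuity of translations in $L^1$ gives $B_m(\ba)\to B_m(\bar\ba)$ in $L^1(\dd\bar x)$ on bounded sets, for fixed $u$ and $h$. We may thus pass to the limit.

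Integration over $u_j$ now produces the factor $1+\Vert\bar x_j\Vert^2+h_j$. This cancels the $j$-th factor in the denominator of $f(\tau\bar\ba)$, since $\Vert x'\Vert^2+t=\Vert x\Vert^2+h$. What is left is the integral in Lemma \ref{lem_abel}(ii) with $l=k-1\ge m-1$, which equals $M_m(\psi)$.
\end{proof}

\begin{theorem}[Consistency of $\hat M_{m,n}$]\label{thm_consistency}
Let $2\le k\le d$ and $1\le m\le k$. For every admissible model, every Gibbs process for this model and every test function $\psi$, we have $\lim_{n\to\infty}\hat M_{m,n}(\psi)=M_m(\psi)$ almost surely.
\end{theorem}

\begin{proof}
Fix a large $n$, write $\rho=\rho_n$, and list $Y_n$ as $y_1,\dots,y_N$. Note that $N=n^{k-o(1)}$ and that the balls $D_i=B(y_i,3\rho)$ are disjoint. Let $\mathcal{G}_i$ be generated by the points of $\Psi$ located in $D_1\cup\dots\cup D_i$, so that $\mathcal{G}_{i-1}\subset\cF_{D_i}$. The variables
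\[U_i=\one_{V_\rho(y_i)},\qquad \zeta_i=(\rho^mX_\rho(y_i)-M_m(\psi))U_i\]
are $\mathcal{G}_i$-measurable. Put $P_n=\sum_i\EE(U_i\mid\mathcal{G}_{i-1})$. The complement of $S_\rho$ has $\mu$-measure $O(\rho^d)$. Lemma \ref{lem_basic}(i) and Lemma \ref{lem_slab} therefore give
\begin{equation}
P_n\ge Ne^{-O(\rho^d)}=N^{1-o(1)},\qquad \Big|\sum_i\EE(\zeta_i\mid\mathcal{G}_{i-1})\Big|\le\varepsilon(\rho)P_n.\label{compensators}
\end{equation}
By the moment bound in Lemma \ref{lem_basic}(i), $\EE\zeta_i^2=O(\rho^{2m})$ uniformly in $i$. Consider the two martingale sums
\[\sum_i\big(U_i-\EE(U_i\mid\mathcal{G}_{i-1})\big),\qquad \sum_i\big(\zeta_i-\EE(\zeta_i\mid\mathcal{G}_{i-1})\big).\]
Both have variance $O(\rho^{2m}N)$. By Chebyshev's inequality, each exceeds $N^{4/5}$ in absolute value with probability $O(\rho^{2m}N^{-3/5})\le n^{-6/5+o(1)}$, where we used $k\ge2$. This is summable. The Borel--Cantelli lemma and (\ref{compensators}) show that almost surely $\sum_iU_i/P_n\to1$ and $\sum_i\zeta_i/P_n\to0$. Hence $\hat M_{m,n}(\psi)-M_m(\psi)=\sum_i\zeta_i/\sum_iU_i\to0$.
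\end{proof}

For identifiability, the generators of the section need not be observed. Subtracting a constant from all weights changes no cell, so we normalize $\inf\supp\HH=0$. We use the following result from \cite[Section 3]{vdJagt2026}. Suppose that two regular configurations in general position in $\RR^k$, $k\ge2$, generate the same tessellation. Then their minimal power functions satisfy
\begin{equation}
\tilde\phi(y)=c\,\phi(y)+(1-c)\Vert y\Vert^2-2\langle v,y\rangle+c_0\label{overparam}
\end{equation}
for some $c>0$, $v\in\RR^k$ and $c_0\in\RR$.

\begin{theorem}[Identifiability from the cells of one section]\label{thm_identifiable}
Let $2\le k\le d$. Let $\Psi$ and $\tilde\Psi$ be Gibbs processes for normalized admissible models $(\HH,\lambda)$ and $(\tilde\HH,\tilde\lambda)$. Unless the laws of the sectional tessellations $L(\tau\Psi)$ and $L(\tau\tilde\Psi)$ are mutually singular, we have
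\[\HH=\tilde\HH\qquad\text{and}\qquad B_m=\tilde B_m\quad\mu^m\text{-almost everywhere, for all }m\le k.\]
In particular, in every dimension, the cells of a single planar section determine the weight measure $\HH$ and the interaction function $w$ of an admissible model (\ref{pair_model}).
\end{theorem}

\begin{proof}
Suppose that the conclusion fails. Then $M_m(\psi)\ne\tilde M_m(\psi)$ for some $m\le k$ and some $\psi$. The function $\phi$ determines the extreme points of $\eta$ and their cells. By Theorem \ref{thm_consistency}, the laws of $\phi$ and $\tilde\phi$ are therefore mutually singular.

By Lemma \ref{lem_basic}(ii), both functions almost surely have the following two properties. Their infimum is zero, and their lower limit along the sequence $(ju)_{j\in\NN}$ is finite for each $u\in\{\pm e_1,\dots,\pm e_k\}$. Suppose that two functions with these properties are related by (\ref{overparam}). If $c>1$, then $\tilde\phi$ is unbounded from below. If $c<1$, then $\tilde\phi(y)\to\infty$ as $\Vert y\Vert\to\infty$. Hence $c=1$. If $v\ne0$, then $\tilde\phi$ is unbounded from below along a direction $u$ with $\langle v,u\rangle>0$. Hence $v=0$, and comparing infima gives $c_0=0$.

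So the map from $\phi$ to its tessellation is injective on a Borel set which carries both laws. An injective Borel map between standard Borel spaces sends Borel sets to Borel sets. The laws of the two tessellations are thus mutually singular as well.
\end{proof}

For a pair interaction model with a unique Gibbs process, a planar section consequently determines the whole law of the spatial tessellation, including the distribution of cell volumes and shapes. In the presence of a phase transition it determines the set of Gibbs processes.

\begin{remark}
Some bound on the order of the interaction is necessary. If $k<d$, reflection of the last coordinate leaves $\tau\Psi$ unchanged. But it changes $B_{d+1}$ for the admissible model which assigns a factor $1/2$ to each right-handed simplex close in shape to a fixed asymmetric one. Planar sections in $\RR^3$ therefore determine pair interactions and do not determine four-body interactions. We do not know whether they determine three-body interactions, although Corollary \ref{cor_packing} gives the triplet correlations of packings.
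\end{remark}

\begin{remark}
The events $V_\rho(y)$ are rare and $\rho_n$ grows very slowly, so $\hat M_{m,n}$ will need very large windows. We make no claim about optimal rates. The estimator in Corollary \ref{cor_packing} involves no rare events. Models whose energy is defined through the cells, as in \cite{Dereudre2011} and \cite{Seitl2021}, need not be admissible.
\end{remark}

\section{Stereology without a model}\label{sec_nomodel}
We now drop the Gibbs assumption, and let $1\le k<d$. For a stationary process $\Psi$, let $\cV_\Psi(A)$ be the mean number per unit volume of cells whose volume lies in $A$. If $C_0$ is the cell containing the origin, then
\[\int v^{j+1}\,\cV_\Psi(\dd v)=\EE\,\nu_d(C_0)^j=\int\PP(y_1,\dots,y_j\in C_0)\,\dd y_1\cdots\dd y_j.\]
For $j\le k$ the points $y_1,\dots,y_j$ can be rotated into $E$. Under isotropy, the section thus determines the moments of $\cV_\Psi$ of orders $1,\dots,k+1$. This is classical \cite{Miles1985}. The next theorem shows that equality of these moments is the only restriction which equality of the sections imposes.

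\begin{theorem}\label{thm_ambiguity}
Let $\cV_1,\cV_2$ be finite measures on a compact interval $K\subset(0,\infty)$, with $\int v\,\dd\cV_i=1$ and $\int v^j\,\dd\cV_1=\int v^j\,\dd\cV_2$ for $j=2,\dots,k+1$. For every $\delta>0$ there are stationary, isotropic and mixing processes $\Psi_1,\Psi_2$ with the same locally finite intensity measure, generating normal Laguerre tessellations, such that
\[\tau\Psi_1\overset{d}{=}\tau\Psi_2\qquad\text{and}\qquad\Vert\cV_{\Psi_i}-\cV_i\Vert\le\delta,\quad i=1,2.\]
\end{theorem}

\begin{example}
Let $d=3$, $k=2$ and $0<a<1$. In the first material, cells of volume $1$ and cells of volume $3$ each fill half of space. In the second, cells of volume $a$ fill a fraction $1/(1+(2-a)^2)>1/5$, and cells of volume $2+1/(2-a)$ fill the rest. In both, $\nu_3(C_0)$ has mean $2$ and variance $1$, so Theorem \ref{thm_ambiguity} applies. The numbers of cells per unit volume are $2/3$ and more than $1/(5a)$. Hence no estimator based on planar sections recovers this number up to a bounded factor without further assumptions.
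\end{example}

For a positive definite $d\times d$ matrix $Q$, let $v(Q)=\det(Q)^{-1/2}$ and let $Q_{11}$ be its upper left $k\times k$ block. The proof uses the symmetric Cayley identity \cite[Theorem 2.2]{Caracciolo2013}. Let $\Omega$ be the leading principal minor of order $k+1$ of the matrix $\partial$, now acting on $Q$. Let $Q_*$ be the lower right block of order $d-k-1$, with determinant one if it is empty. Then
\begin{equation}
\Omega\det(Q)^s=s\left(s+\tfrac12\right)\cdots\left(s+\tfrac k2\right)\det(Q)^{s-1}\det(Q_*).\label{cayley}
\end{equation}

\begin{lemma}\label{lem_matrices}
Let $\theta_1,\theta_2$ be probability measures on $K$ with the same moments up to order $k$, and let $\delta>0$. There are compactly supported probability measures $\pi_1,\pi_2$ on the positive definite matrices, invariant under orthogonal conjugation, such that $Q_{11}$ has the same law under both, and the law of $v(Q)$ under $\pi_i$ is within $\delta$ of $\theta_i$ and is carried by $K$.
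\end{lemma}

\begin{proof}
Call a signed measure invisible if its Fourier transform vanishes at all symmetric matrices of rank at most $k$. This property is preserved by the maps $Q\mapsto b^\top Qb$. Let $G$ be the group of upper triangular matrices with positive diagonal and determinant one. The formula $Q=e^{-2t/d}g^\top g$ defines smooth coordinates $(t,g)\in\RR\times G$, in which $v(Q)=e^t$. We regard $\theta_1$, $\theta_2$ and $\theta=\theta_1-\theta_2$ as measures in $t$.

Let $u$ be the solution of $\prod_{j=0}^k(\partial_t+j)u=\theta$ which vanishes to the left of $\log K$. To the right of $\log K$ it is a linear combination of the functions $e^{-jt}\int e^{js}\theta(\dd s)$, $0\le j\le k$, so it vanishes there too. Its derivatives up to order $k+1$ are finite measures. Take a smooth probability density $\chi$ with compact support on $G$, and define $F$ by
\[F(Q)\det(Q)^{-1}\det(Q_*)\,\dd Q=u(t)\chi(g)\,\dd t\,\dd g.\]
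Then $\sigma=(-2)^{k+1}\Omega F$ is a finite signed measure with compact support in $\{v\in K\}$. It is invisible, because its Fourier transform contains a minor of order $k+1$ as a factor. Integration by parts and (\ref{cayley}) give, for all real $p$,
\[\int v^p\,\dd\sigma=\prod_{j=0}^k(j-p)\int e^{pt}u(t)\,\dd t=\int e^{pt}\,\theta(\dd t).\]
So the $t$-marginal of $\sigma$ is $\theta$.

We now average $\sigma$ so that its positive and negative parts almost separate according to $t$. The group $G$ is solvable and hence amenable. By Reiter's property \cite[Appendix G]{Bekka2008}, for every $\delta'>0$ there is a compactly supported probability measure $\alpha$ on $G$ with $\Vert\delta_g*\alpha-\alpha\Vert\le\delta'$ for all $g\in\supp\chi$. The map $Q\mapsto b^\top Qb$ sends $(t,g)$ to $(t,gb)$. Averaging the images of $\sigma$ with respect to $\alpha(\dd b)$ gives the invisible measure
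\[\sigma'=\int\delta_t\otimes(\delta_g*\alpha)\,\sigma(\dd t,\dd g)=\theta\otimes\alpha+\varrho,\qquad\Vert\varrho\Vert\le\delta'\Vert\sigma\Vert.\]
The positive measures $\theta_1\otimes\alpha+\varrho^+$ and $\theta_2\otimes\alpha+\varrho^-$ have difference $\sigma'$, and therefore equal mass. Normalize them and average them over orthogonal conjugations. Their difference remains invisible, so $Q_{11}$ has the same characteristic function under both. Finally, take $\delta'$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ambiguity}]
Apply Lemma \ref{lem_matrices} to $\theta_i(\dd v)=v\,\cV_i(\dd v)$, and let $\pi$ be either of the resulting measures. Choose $\varepsilon>0$ such that $P=I-\varepsilon Q\ge I/2$ on both supports.

\emph{Construction.} Let $\Lambda_0$ be a lattice of covolume one whose Voronoi tessellation is normal, for example a multiple of $A_d^*$. Let $\Lambda$ be obtained from $\Lambda_0$ by a uniform translation followed by a uniform orthogonal map. For $\gamma>0$, take a Poisson process of parents $(x,h,Q,\Lambda)$, with $h\in[1,2]$ and intensity measure
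\[\gamma\det(P)^{1/2}\,\dd x\,\dd h\,\pi(\dd Q)\,\PP(\dd\Lambda).\]
For each $\ell\in\Lambda$, a parent contributes the generator $(x+\varepsilon Q^{1/2}\ell,\ h+\varepsilon\ell^\top P\ell)$ to $\Psi$. Expanding the squares shows that the power function of this generator is
\begin{equation}
h+(y-x)^\top P(y-x)+\varepsilon\Vert Q^{1/2}(y-x)-\ell\Vert^2.\label{cluster_power}
\end{equation}
The process $\Psi$ is stationary and isotropic, and it is mixing as a factor of a Poisson process. The mean number per unit volume of generators with weight at most $t$ is $\gamma\kappa_d\int_1^2((t-h)_+/\varepsilon)^{d/2}\dd h$. This is finite and does not depend on $\pi$, and it implies that $L(\Psi)$ is locally finite.

By (\ref{cluster_power}), the generators of a single parent tessellate space into translates of one polytope of volume $v(Q)$. We call these the uncut cells, and we call their centres $x+Q^{-1/2}\ell$ the sites. Each cell of $L(\Psi)$ is contained in its uncut cell and is therefore bounded. Normality is checked in Appendix \ref{appendix}.

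\emph{The section.} Write $x=(x',z)$ and split $P$ into the corresponding blocks. Put $\bar x=x'+P_{11}^{-1}P_{12}z$ and $\bar z=(P_{22}-P_{21}P_{11}^{-1}P_{12})^{1/2}z$. For $y\in E$ we have
\[(y-x)^\top P(y-x)=(y-\bar x)^\top P_{11}(y-\bar x)+\Vert\bar z\Vert^2,\qquad\det(P)^{1/2}\dd x=\det(P_{11})^{1/2}\dd\bar x\,\dd\bar z.\]
The affine maps $y\mapsto Q^{1/2}(y-x)$ and $y\mapsto(Q_{11}^{1/2}(y-\bar x),0)$ from $E$ to $\RR^d$ have the same Gram matrix $Q_{11}$. They thus differ by an isometry of $\RR^d$, and isometries preserve the law of $\Lambda$. Since $P_{11}=I-\varepsilon Q_{11}$, the law of the family (\ref{cluster_power}), restricted to $E$, depends only on $(\bar x,\bar z,h,Q_{11})$. These quadruples form a Poisson process whose intensity depends on $\pi$ only through the law of $Q_{11}$. Hence $\tau\Psi_1$ and $\tau\Psi_2$ have the same law.

\emph{The cell volumes.} For the $i$-th parent put $T_i(y)=\Vert P_i^{1/2}(y-x_i)\Vert$, a $1$-Lipschitz function. The square root of the minimal power of its generators lies between $T_i$ and $T_i+c$, and every uncut cell lies within distance $r$ of its site. The constants $c$ and $r$ do not depend on $\gamma$. Let $b=2r+c$ and let $y$ be a site of parent $i$. If $T_j(y)>T_i(y)+b$ for all $j\ne i$, then the cell of this site equals its uncut cell. If $T_j(y)<T_i(y)-b$ for some $j$, then the cell is empty.

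The number of parents with $T_j(y)\le t$ is Poisson distributed with mean $\gamma\kappa_dt^d$. Per unit volume, the sites have intensity $\gamma\,v(Q)^{-1}\pi(\dd Q)\,\dd w$ in the variables $Q$ and $w=P^{1/2}Q^{-1/2}\ell$, and $T_i=\Vert w\Vert$ at such a site. Let $\cV^\pi$ be the image of $v(Q)^{-1}\pi(\dd Q)$ under $v$. Counting cells by their sites, the Mecke equation gives
\[\cV_\Psi\ge a_-\cV^\pi,\qquad\Vert\cV_\Psi\Vert\le a_+\Vert\cV^\pi\Vert,\qquad a_\pm=\gamma\int_{\RR^d}\exp\big(-\gamma\kappa_d(\Vert w\Vert\mp b)_+^d\big)\,\dd w.\]
Substituting $w=\gamma^{-1/d}\tilde w$ shows that $a_\pm\to1$ as $\gamma\to0$. Hence $\Vert\cV_\Psi-\cV^\pi\Vert\to0$. Since $v^{-1}$ is bounded on $K$, Lemma \ref{lem_matrices} lets us make $\Vert\cV^{\pi_i}-\cV_i\Vert$ as small as we wish.
\end{proof}

The averaging in Lemma \ref{lem_matrices} produces strongly elongated cells. Theorem \ref{thm_ambiguity} does not exclude useful bounds when the cells are known to be nearly round.

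\appendix
\section{Proofs}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lem_basic}]
The moment bound follows from (\ref{gnz}) and (A1). For $G\in\cF_D$, equation (\ref{gnz}) also gives
\[j!\,\PP(G,\Psi(S)=j)=\int_{S^j}\EE\big(\one_G\one\{\Psi(S)=0\}\lambda(\ba,\Psi)\big)\,\mu^j(\dd\ba)\le(\lambda_0\mu(S))^j\,\PP(G,\Psi(S)=0).\]
Dividing by $j!$ and summing over $j$ proves (i).

For (ii), use (A2) and (A3) to choose $r>\delta$ such that $\lambda(a,\xi)\ge1/2$ whenever $a$ is located in $B(y,\delta)$ and $\xi$ has no location in $D=B(y,r)$. Let $S=B(y,\delta)\times[0,t]$. Consider the event that exactly one generator is located in $D$ and that it belongs to $S$. By (\ref{gnz}) and (i), its conditional probability given $\cF_D$ is at least
\[\tfrac12\,\mu(S)\exp\big(-\lambda_0\mu(D\times[0,\infty))\big).\]
This is positive and does not depend on $y$. Apply the conditional Borel--Cantelli lemma along a subsequence of the points $y=ju$ for which the balls $D$ are disjoint.
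\end{proof}

\begin{proof}[Proof of normality in Theorem \ref{thm_ambiguity}]
We show that almost surely the minimal power is nowhere attained by $d+2$ generators. As the cells are bounded, every face has a vertex, and the generators at each vertex then form a simplex, which gives normality. Condition on all data of the parents except the lattice translations $U_i$ and the weights $h_i$. These are independent and have densities.

Suppose that at some point $y$ the minimum is attained by $n_i\ge1$ generators of the $i$-th of $s$ parents, with $\sum_in_i\ge d+2$. The Voronoi tessellation of $\Lambda_0$ is normal. So, given $y$, the vector $U_i$ lies in one of countably many affine subspaces of dimension $d+1-n_i$, which depend affinely on $y$. Moreover, equality of the powers expresses $h_2,\dots,h_s$ as smooth functions of $y$, $h_1$ and the $U_i$. The point $(U_i,h_i)_{i\le s}\in\RR^{s(d+1)}$ therefore lies in a countable union of smooth images of spaces of dimension
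\[d+1+\sum_{i=1}^s(d+1-n_i)\le s(d+1)-1.\]
This is a null set, and there are only countably many choices of parents.
\end{proof}

\end{document}
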